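\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorema}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\inv}{^{-1}}
\newcommand{\cone}{\mathring{c}}

\begin{document}

\title[Contact and symplectic quotients without normal forms]
{The Stratification of Contact and Symplectic Quotients without Normal Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lerman and Willett that contact and
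symplectic quotients by proper actions are stratified spaces: locally each
is a ball times a cone on a compact stratified space.  No normal form for
the contact form, the symplectic form or the moment map is used.  After
passing to a fixed point we follow the flow of a single Reeb or Liouville
vector field.  This exhibits the quotient, locally, as a cylinder or a cone
over a quotient of a manifold of smaller dimension.
\end{abstract}

\maketitle

\section{Introduction}

When a symmetry group does not act freely, the reduced space is usually
singular.  Arms, Marsden and Moncrief found that the singularities of the
zero level of a moment map are quadratic cones \cite{AMM}.  Sjamaar and
Lerman showed that symplectic quotients by compact groups are stratified
\cite{SL}, and Bates and Lerman treated proper actions and locally closed
coadjoint orbits \cite{BL}.  Lerman and Willett then observed that the links
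of the singularities are contact quotients.  This led them to the following
two theorems \cite{LW}.  In both, $M_{(H)}$ is the set of points whose
isotropy group is conjugate to $H$.

\begin{theorema}\label{thmA}
Let a Lie group $G$ act properly on a manifold $M$ and preserve a
co-oriented contact structure.  Let $\Phi:M\to\fg^*$ be the moment map of an
invariant contact form $\alpha$ defining this structure.  Then the connected
components of the spaces
$$
\left(M_{(H)}\cap\Phi\inv(0)\right)/G,\qquad H\subset G,
$$
are manifolds, and they form a stratification of $\Phi\inv(0)/G$.
\end{theorema}

\begin{theorema}\label{thmB}
Let $\Phi:M\to\fg^*$ be an equivariant moment map for a proper Hamiltonian
action of a Lie group $G$ on a symplectic manifold $(M,\omega)$.  Let
$\beta$ be any point of $\fg^*$ and $G_\beta$ its coadjoint isotropy group.
Then the connected components of the spaces
$$
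\left(M_{(H)}\cap\Phi\inv(\beta)\right)/G_\beta,\qquad H\subset G_\beta,
$$
are manifolds, and they form a stratification of $\Phi\inv(\beta)/G_\beta$.
\end{theorema}

Most of the work in \cite{LW} goes into showing that these quotients are
locally quotients of vector spaces.  On the symplectic side this takes the
normal form of Marle \cite{Marle} and of Guillemin and Sternberg \cite{GS},
with a further argument near the coadjoint orbit when $\beta\neq0$.  On the
contact side it takes a second normal form, obtained from equivariant Gray
stability, a relative Darboux theorem, and a model built by regular contact
reduction.

The later treatments known to us also go through normal forms.  Ortega and
Ratiu \cite{OR} use that of Marle, Guillemin and Sternberg.  Diez and
Rudolph \cite{DR} avoid the Darboux theorem by constructing a normal form
for the moment map alone.  Meinrenken \cite{Me} shortens the proofs of
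Darboux-type theorems by deducing them from the linearization of Euler-like
vector fields, in which Moser's argument is made once and for all.

The point of this note is that the linear model is unnecessary.  Its purpose
is to supply dilations that preserve the zero level, and any invariant Reeb
or Liouville flow already preserves that level.  Moreover, a hypersurface
transverse to a Reeb field is symplectic, and one transverse to a Liouville
field is contact.  So the two theorems can be proved together, by an
induction in which each passes its problem to the other in a smaller
dimension.  Apart from the ordinary slice theorem we need only the inverse
function theorem, the Poincar\'e lemma and flows of vector fields.

The note is arranged as follows.
\begin{enumerate}
\item Section~2 recalls the notion of stratification used in \cite{LW} and
sets up a common notation for the two kinds of quotient.
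\item Section~3 constructs the vector field at a fixed point of a compact
group and proves both theorems.
\item Section~4 justifies the passage to a fixed point, by one computation
that covers contact quotients and symplectic quotients at every $\beta$.
\end{enumerate}

\subsection*{Sources}
That links are contact quotients of spheres, and that the two theorems
should be proved simultaneously, are ideas of \cite{LW}, where induction on
the dimension of links is credited to Sjamaar.  In Section~4 we restrict to
a slice and solve the regular part of the equation $\Phi=\beta$.  This is
the Lyapunov--Schmidt step, applied to moment maps in \cite{AMM} and
\cite{DR}.  The Liouville field of Lemma~\ref{field} with $u=0$ is, up to a
factor of $2$, the Euler-like field in the proof of Darboux's theorem in
\cite[\S2.2]{Me}; unlike that proof, ours does not linearize it.  The facts
about transverse hypersurfaces are classical (see \cite{Ge}), and
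Lemma~\ref{types} is a standard observation about proper actions (compare
\cite{CM}).  What we add is the alternating induction, which makes these
elementary facts sufficient.

\subsection*{A note on notation}
Lie groups $G,H,K$ have Lie algebras $\fg,\fh,\fk$.  For an action of $G$ on
$M$ we write $G_x$ for the isotropy group of $x$, $[x]$ for its image in an
orbit space, $M^G$ for the fixed point set and $X_M$ for the vector field
generated by $X\in\fg$.  We put $\Phi^X=\langle\Phi,X\rangle$, and
$\iota(Y)$ is contraction with $Y$.

\section{Preliminaries}

\subsection{Stratifications and slices}

A {\bf partitioned space} is a Hausdorff space divided into disjoint
connected subsets, its {\bf pieces}.  An {\bf isomorphism} is a
homeomorphism carrying pieces onto pieces.  An open subset is partitioned by
the components of its intersections with the pieces, and a product by the
products of pieces.  A ball or an interval has one piece.  The {\bf cone}
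$\cone(L)$ is obtained from $L\times[0,1)$ by collapsing $L\times\{0\}$ to a
vertex $*$.  Its pieces are $\{*\}$ and the sets $\cS\times(0,1)$, with
$\cS$ a piece of $L$.  By convention $\cone(\emptyset)=\{*\}$.

\begin{definition}[\cite{LW}]
A partitioned space is {\bf stratified} if its pieces are manifolds and each
point $q$ has an open neighborhood isomorphic to $B\times\cone(L)$.  Here
$B$ is an open ball about $q$ in the piece containing $q$, and the {\bf
link} $L$ is a compact, possibly empty, stratified space.  The definition is
recursive in the largest dimension of a piece.
\end{definition}

We use the slice theorem of Palais \cite{P} in the following form.  Let a
Lie group $K$ act properly on $M$ and let $x\in M$.  Then $H=K_x$ is
compact, and there is an $H$-invariant submanifold $\Sigma\ni x$, a {\bf
slice}, such that $[k,y]\mapsto k\cdot y$ is a diffeomorphism of
$K\times_H\Sigma$ onto an open subset of $M$.  Consequently
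$$
T_xM=T_x(K\cdot x)\oplus T_x\Sigma,\qquad
K_y=H_y\quad\text{for }y\in\Sigma,
$$
and for every $K$-invariant set $Z\subset M$ the natural map
$(Z\cap\Sigma)/H\to Z/K$ is an open embedding.  We may shrink $\Sigma$ to
any $H$-invariant open neighborhood of $x$ in $\Sigma$.

Recall also that near a fixed point of a compact group the exponential map
of an invariant metric identifies the manifold, equivariantly, with a ball
in an orthogonal representation.

\subsection{Contact and symplectic quotients}

Let $G$ act properly on $M$.  We consider two cases side by side.
\begin{itemize}
\item[(C)] $\alpha$ is an invariant contact form, $\omega=d\alpha$,
$\Phi^X=\alpha(X_M)$ and $\beta=0$.
\item[(S)] $\omega$ is an invariant symplectic form, $\Phi$ is an
equivariant moment map and $\beta\in\fg^*$ is arbitrary.
\end{itemize}
In both cases $\Phi$ is equivariant and
\begin{equation}\label{moment}
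d\Phi^X(v)=\omega(v,X_M)\qquad\text{for all }X\in\fg,\ v\in TM.
\end{equation}
In case (C) this is Cartan's formula.  In case (S) it is the definition of a
moment map; for the other sign convention replace $\omega$ by $-\omega$.  Set
$$
K=G_\beta,\qquad Z=\Phi\inv(\beta),\qquad Q=Z/K .
$$
We call $Q$ a {\bf quotient of $M$}.  The closed subgroup $K$ acts properly,
so $Q$ is Hausdorff.  Its pieces are by definition the components of the
sets $(M_{(H)}\cap Z)/K$.  By equivariance $G_y=K_y$ for all $y\in Z$.

Since the acting group will change during the proof, we describe the pieces
without mentioning it.  The {\bf type} of a point $[y]\in Q$ is the
isomorphism class of the compact Lie group $G_y$.  Note that
\begin{equation}\label{proper}
\text{a compact Lie group is not isomorphic to a proper closed subgroup,}
\end{equation}
because such a subgroup has smaller dimension or fewer components.

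\begin{lemma}\label{types}
The pieces of an open set $U\subset Q$ are the components of the sets
$U\cap A$, where $A\subset Q$ consists of all points of a given type.  This
holds whether $M_{(H)}$ is defined by conjugacy in $G$ or in $K$.
\end{lemma}

\begin{proof}
Let $[x]\in A$.  By the slice theorem every nearby point is of the form
$[y]$ with $G_y\subset G_x$.  If $[y]\in A$, then $G_y=G_x$ by
\eqref{proper}.  Thus $A$ is a disjoint union of relatively open sets of the
form $(M_{(H)}\cap Z)/K$, so its components are pieces of $Q$.  The
statement for $U$ follows, since a connected subset of $U\cap A$ lies in one
component of $A$.
\end{proof}

\section{Proof of the main result}

We need two facts.  The first says that every point of a quotient may be
regarded as a fixed point of a compact group.  It is proved in Section~4.

\begin{proposition}\label{fixed}
Let $x\in Z$ and $H=G_x$.  There are a slice $\Sigma$ at $x$ for the action
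of $K$ and an $H$-invariant submanifold $N\subset\Sigma$ through $x$ such
that
\begin{enumerate}
\item $\alpha|_N$ is contact in case {\rm(C)}, and $\omega|_N$ is symplectic
in case {\rm(S)};
\item the map $\Psi:N\to\fh^*$, $\Psi(y)=(\Phi(y)-\beta)|_\fh$, is an
equivariant moment map for the action of $H$ on $N$, and
$\Psi\inv(0)=Z\cap\Sigma$.
\end{enumerate}
\end{proposition}

The second fact takes the place of the normal forms.

\begin{lemma}\label{field}
Let $N$ be an open ball about $0$ in an orthogonal representation $V$ of a
compact Lie group $H$.  Suppose $N$ carries an invariant contact or
symplectic form, with an equivariant moment map $\Psi$ such that
$\Psi(0)=0$.  Then there is an invariant vector field $Y$ on $N$ with the
following properties.
\begin{enumerate}
\item $Y\Psi=c\Psi$ for a constant $c$.
\item Every invariant hypersurface $P\subset N$ transverse to $Y$ carries an
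invariant symplectic or contact form with moment map $\Psi|_P$.
\item Either $Y(0)\neq0$, or else $V^H=\{0\}$ and $Y(v)=\frac12v+O(|v|^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $N$ has a contact form $\alpha$, let $Y$ be its Reeb field, defined by
$\alpha(Y)=1$ and $\iota(Y)d\alpha=0$.  It is invariant and nowhere zero,
and $Y\Psi=0$ by \eqref{moment}.  Since $Y$ spans the kernel of $d\alpha$,
the form $d\alpha|_P$ is symplectic, and \eqref{moment} shows that $\Psi|_P$
is a moment map for it.

Now let $N$ have a symplectic form $\omega$, and let $\dim V=2n$.  Choose
$u\in V^H$, with $u\neq0$ if possible, and define a $1$-form $\lambda$ and a
vector field $Y$ by
$$
\lambda_v(w)=\omega_0(u,w)+\int_0^1 s\,\omega_{sv}(v,w)\,ds,
\qquad \iota(Y)\omega=\lambda .
$$
Both are invariant.  The first term of $\lambda$ is a constant form and the
second is the primitive of $\omega$ given by the Poincar\'e lemma, so
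$d\lambda=\omega$.  Clearly $Y(0)=u$.  If $u=0$, then
$\lambda_v=\frac12\omega_0(v,\cdot)+O(|v|^2)$.  This proves (3).

Let $X\in\fh$.  By Cartan's formula and \eqref{moment} the functions
$\lambda(X_N)$ and $\Psi^X$ have the same differential.  Both vanish at $0$,
so they are equal.  Hence
$$
Y\Psi^X=\omega(Y,X_N)=\lambda(X_N)=\Psi^X,
$$
which is (1).  Finally, $n\,\lambda\wedge(d\lambda)^{n-1}=\iota(Y)\omega^n$
restricts to a volume form on any hypersurface $P$ transverse to $Y$.  So
$\lambda|_P$ is a contact form.  For invariant $P$ its moment map is
$\Psi|_P$, because $\lambda(X_N)=\Psi^X$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thmA} and \ref{thmB}]
We show by induction on $\dim M$ that every quotient $Q$ of $M$ is
stratified.  Let $q=[x]\in Q$, let $\cS$ be the piece containing $q$, and
take $H,\Sigma,N,\Psi$ from Proposition~\ref{fixed}.  After shrinking $N$ we
identify it with a ball about $x=0$ in an orthogonal representation $V$ of
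$H$.  By the slice theorem $\Psi\inv(0)/H$ is an open neighborhood of $q$ in
$Q$, in which the type of a point $[v]$ is that of $H_v$.

On the ball $N^H$ all the fields $X_N$, $X\in\fh$, vanish.  By
\eqref{moment}, $\Psi$ is constant there, hence zero.  By \eqref{proper},
$N^H$ is therefore exactly the set of points of $\Psi\inv(0)/H$ having the
type of $q$.  By Lemma~\ref{types} it is an open neighborhood of $q$ in
$\cS$.  As $q$ is arbitrary, all pieces are manifolds.  (They are smooth
submanifolds of the orbit type manifolds of $M/K$, since $N^H$ is a
submanifold of the standard chart $\Sigma^H$.)

It remains to find a conical neighborhood of $q$.  If $V=\{0\}$, then $q$ is
isolated and we take the empty link; this covers $\dim M=0$.  Otherwise let
$\rho_t$ be the local flow of the field $Y$ of Lemma~\ref{field}.  It
commutes with $H$, and $\Psi\circ\rho_t=e^{ct}\Psi$.  Thus {\em the flow
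preserves isotropy groups, the set $\Psi\inv(0)$, and its complement}.

\smallskip
{\em Case 1: $Y(0)\neq0$.}  The vector $Y(0)$ is fixed by $H$, so the
hyperplane $Y(0)^\perp$ is invariant.  Let $P$ be a small open ball about
$0$ in this hyperplane and $I$ a small open interval about $0$.  Then $Y$ is
transverse to $P$, and by the inverse function theorem
$(t,p)\mapsto\rho_t(p)$ is an equivariant diffeomorphism of $I\times P$ onto
an open neighborhood of $0$.  It induces a homeomorphism
$$
I\times Q'\longrightarrow U,\qquad Q'=(P\cap\Psi\inv(0))/H,
$$
onto an open neighborhood $U$ of $q$.  By Lemma~\ref{field}(2), $Q'$ is a
quotient of $P$.  The image of $(t,[p])$ has the type of $[p]$, so the
homeomorphism is an isomorphism by Lemma~\ref{types}.

Since $\dim P<\dim M$, the point $[0]\in Q'$ has a neighborhood
$B'\times\cone(L)$, with $L$ compact and stratified and $B'$ an open ball in
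the piece $\cS'$ through $[0]$.  So $q$ has a neighborhood isomorphic to
$(I\times B')\times\cone(L)$.  The piece $I\times\cS'$ of $U$ is a component
of $U\cap\cS$, hence is open in the manifold $\cS$.  Therefore $I\times B'$
is an open ball about $q$ in $\cS$, as required.

\smallskip
{\em Case 2: $V^H=\{0\}$ and $Y(v)=\frac12v+O(|v|^2)$.}  Here $\cS=\{q\}$.
Choose a closed ball $D\subset N$ about $0$ on which
$\langle Y(v),v\rangle\ge\frac14|v|^2$.  Its boundary sphere $P$ is
transverse to $Y$.  By Lemma~\ref{field}(2) the compact space
$$
L=(P\cap\Psi\inv(0))/H
$$
is a quotient of $P$, and by induction it is stratified.

Along a nonzero trajectory in $D$ we have
$\frac{d}{dt}\log|\rho_t(v)|\ge\frac14$.  Hence for $p\in P$ the point
$\rho_t(p)$ is defined for all $t\le0$, with $|\rho_t(p)|\le e^{t/4}|p|$,
and every point of $D\smallsetminus\{0\}$ equals $\rho_t(p)$ for exactly one
such pair $(p,t)$.  If $L$ is empty, it follows that $q$ is isolated and we
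are done.  Otherwise it follows that
$$
L\times[0,1]\longrightarrow(D\cap\Psi\inv(0))/H,\qquad
([p],s)\longmapsto
\begin{cases}
[\rho_{\log s}(p)],& s>0,\\
q,& s=0,
\end{cases}
$$
is a continuous surjection whose only identification is the collapse of
$L\times\{0\}$.  Its source is compact and its target Hausdorff, so it is a
quotient map.  Restricting to $s<1$ we get a homeomorphism of $\cone(L)$
onto the open neighborhood $((D\smallsetminus P)\cap\Psi\inv(0))/H$ of $q$.
For $s>0$ the image of $([p],s)$ has the type of $[p]$, which differs from
the type of $q$ because $N^H=\{0\}$.  By Lemma~\ref{types} the homeomorphism
is an isomorphism.
\end{proof}

\begin{remark}
Nonempty links arise only in Case 2, so each of them is a contact quotient
of a sphere by a compact group.  In \cite{LW} the sphere is moreover the
standard contact sphere, which is used there to obtain the further result
that a connected quotient has a unique open dense stratum.
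Theorems~\ref{thmA} and \ref{thmB} do not involve this refinement.  A reader
who wants it can carry out Case 2 in an equivariant Darboux chart, with an
invariant inner product compatible with $\omega_0$.  Then $Y(v)=\frac12v$
and $\lambda|_P$ is the standard contact form.
\end{remark}

\section{Passing to a fixed point}

\begin{proof}[Proof of Proposition~\ref{fixed}]
Let $E=\ker\alpha_x$ in case (C) and $E=T_xM$ in case (S), so that
$(E,\omega_x)$ is a symplectic vector space.  Put
$$
O=T_x(G\cdot x),\qquad O_K=T_x(K\cdot x),\qquad
O^\omega=\{v\in T_xM\mid\omega(v,O)=0\}.
$$
We have $O\subset E$; in case (C) this is the equation $\Phi(x)=0$.  By
\eqref{moment}, $\ker d\Phi_x=O^\omega$.  By equivariance $d\Phi_x(X_M(x))$
is the infinitesimal coadjoint action of $X$ on $\beta$, which vanishes
exactly when $X\in\fk$.  Therefore
\begin{equation}\label{null}
O\cap O^\omega=O_K .
\end{equation}

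Choose an $H$-invariant splitting $\fg=\fh\oplus\fm$ and define
$$
F:M\to\fm^*,\qquad F(y)=(\Phi(y)-\beta)|_\fm .
$$
This map is $H$-equivariant, since $H$ fixes $\beta$.  The map
$X\mapsto X_M(x)$ is an isomorphism of $\fm$ onto the subspace $O$ of the
symplectic space $E$.  So by \eqref{moment}, $dF_x$ is surjective with
kernel $O^\omega$.

Let $\Sigma$ be a slice at $x$ for the action of $K$.  As
$T_xM=O_K\oplus T_x\Sigma$ and $O_K\subset\ker dF_x$, the restriction
$F|_\Sigma$ is still a submersion at $x$.  Thus, after shrinking $\Sigma$,
$$
N:=\Sigma\cap F\inv(0)
$$
is an $H$-invariant submanifold, and
\begin{equation}\label{split}
O^\omega=O_K\oplus T_xN .
\end{equation}

Since $O_K\subset E$, we get $E\cap O^\omega=O_K\oplus(E\cap T_xN)$.  The
left side is the symplectic perpendicular of $O$ in $E$, so the null space
of $\omega$ on it is $O\cap O^\omega$, which is $O_K$ by \eqref{null}.
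Hence $\omega$ is nondegenerate on the complement $E\cap T_xN$.  In case (S)
this says that $\omega|_N$ is nondegenerate at $x$.  In case (C) the form
$\alpha$ vanishes on $O_K$ but not on $O^\omega$, which contains the Reeb
vector.  By \eqref{split} it does not vanish on $T_xN$.  Its kernel there is
$E\cap T_xN$, so $\alpha|_N$ is contact at $x$.  Both conditions are open,
and (1) follows on shrinking $\Sigma$ once more.

The map $\Psi$ is $H$-equivariant, again because $H$ fixes $\beta$.  For
$X\in\fh$ the field $X_M$ is tangent to $N$, so the equation defining the
moment map restricts to $N$.  Finally, as $\fg=\fh\oplus\fm$, a point
$y\in\Sigma$ satisfies $\Phi(y)=\beta$ if and only if $y\in N$ and
$\Psi(y)=0$.  This proves (2).
\end{proof}

\end{document}
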